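\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\def\ee{\varepsilon}
\def\R{\mathbb{R}}
\def\pb{\mathbb{P}}
\def\esp{\mathbb{E}}
\def\NN{\mathbf{N}}
\def\Un{\mathbf{1}}
\def\KK{\mathcal{K}}
\def\II{\mathcal{I}}
\def\DD{\mathcal{D}}
\def\elaw{\stackrel{d}{=}}

\title{\bf Small deviation constants for fractional stable processes:\\
exact range, skewed noise and two-sided kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $R$ be an $\alpha$-stable Riemann--Liouville process with $\alpha<2$ and Hurst parameter $H$. Let $\|\cdot\|$ be a $\beta$-self-similar, $p$-pseudo-additive semi-norm with $H>\beta+1/p$, and put $\gamma=(H-\beta-1/p)^{-1}$. For symmetric noise, Lifshits and Simon proved that $\ee^\gamma\log\pb[\|R\|\le\ee]$ has a limit $-\KK$, which is finite if $R$ is continuous and $H>\beta+1/p+1/\alpha$. We prove that $\KK$ is finite if and only if the kernel of $R$ has locally finite semi-norm. The true threshold is therefore $H=\beta+1/\alpha$, and continuity plays no role. The same criterion gives the rate $\gamma$ for every non-monotone strictly stable noise. For such skewed noise we also prove that the constant exists under $L_p$, supremum, H\"older, $p$-variation and certain Sobolev semi-norms. Finally we obtain the constant for two-sided symmetric linear fractional stable motions, including the well-balanced one.
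\end{abstract}

\section{Introduction}

The small deviation problem for a process $Y$ and a semi-norm $\|\cdot\|$ is usually solved in two stages. One first finds the rate $\gamma$ for which $-\log\pb[\|Y\|\le\ee]$ is of order $\ee^{-\gamma}$. One then asks whether
\begin{equation}\label{limit}
\lim_{\ee\downarrow0}\ee^\gamma\log\pb[\|Y\|\le\ee]=-\KK
\end{equation}
for some constant $\KK$.

For non-Gaussian stable processes the general result is due to Lifshits and Simon \cite{LS}, whose arXiv numbering we use. They consider the Riemann--Liouville process (RLP)
$$R_t=\int_0^t(t-s)^{H-1/\alpha}\,dZ_s$$
driven by a \emph{symmetric} $\alpha$-stable L\'evy process $Z$. Their Theorem 4 gives (\ref{limit}), with $\gamma=(H-\beta-1/p)^{-1}$ and $\KK\in(0,\infty]$, for translation-invariant, $\beta$-self-similar and $p$-superadditive semi-norms with $H>\beta+1/p$. For $\alpha<2$, their Theorem 7 shows that $\KK<\infty$ if the semi-norm is also $p$-subadditive, $R$ is continuous and $H>\beta+1/p+1/\alpha$. They leave three questions open. Is $\KK$ finite when $H=\beta+1/p+1/\alpha$, or when $R$ is discontinuous? Can symmetry be dropped? What happens for the well-balanced linear fractional stable motion, whose kernel is not causal?

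Several cases have been settled since. Simon \cite{Si} obtained (\ref{limit}) for strictly stable L\'evy processes ($H=1/\alpha$) in $p$-variation. Aurzada, Lifshits and Linde \cite{ALL} found the rate in $L_p$ for unbounded symmetric RLP's by an entropy method. Aurzada and Simon \cite{AS} passed from power kernels to more general causal ones, for symmetric noise. For two-sided symmetric motions the rate was studied by Samorodnitsky \cite{Sa}, Li and Linde \cite{LL2} and Aurzada \cite{A08}. To our knowledge, the existence of the constant has remained open for skewed noise with $H\ne1/\alpha$ and for two-sided kernels, and no general finiteness criterion was known.

This paper addresses all three questions. Theorem \ref{T1} is a dichotomy which holds for skewed noise and two-sided kernels as well. Either the kernel has locally infinite semi-norm, and then $\|R\|=\infty$ a.s., or the rate is $\gamma$. In particular the condition $H>\beta+1/p+1/\alpha$ of \cite{LS} can be replaced by
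$$H>\beta+\max(1/p,\,1/\alpha).$$
The proof steers finitely many moments of the noise from one time block to the next. It extends to fractional processes the discretization used for L\'evy processes in \cite{Ta,Mo,Si}.

Theorem \ref{T2} gives (\ref{limit}) for skewed RLP's under the classical semi-norms. The proof in \cite{LS} removes the influence of the past by Anderson's inequality, which needs symmetry. We show that an asymptotic form of that inequality holds for the shifts produced by a typical past. The reason is that strict stability lets us split off a small independent part of the noise, which can then be steered to imitate the past.

Theorem \ref{T3} gives (\ref{limit}) for two-sided symmetric motions. It combines the steering estimate with Royen's correlation inequality \cite{Ro}. We end with a comparison of the old and new ranges for particular semi-norms, and with the cases that we do not cover.

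\section{Preliminaries}

Throughout, $\alpha\in(0,2)$, $H>0$ and $h=H-1/\alpha$. We assume $h>-1$, so that $|t|^h$ is locally integrable. The path space is $E=C(\R)$ if $h>0$ and $E=L^1_{\rm loc}(\R)$ if $h\le0$, with the usual Fr\'echet topologies. The letters $c,C$ denote positive finite constants.

\subsection{The class of semi-norms}

We use the axioms of \cite{LS}, with the value $+\infty$ allowed and with a weaker form of subadditivity.

\begin{definition}
Let $\beta\in\R$ and $p\in[1,\infty]$. Consider semi-norms $\|\cdot\|_I:E\to[0,\infty]$, indexed by the compact intervals and not all zero, such that $\|f\|_I$ depends only on the restriction of $f$ to $I$. This family belongs to $\NN^*(\beta,p)$ if:
\begin{itemize}
\item[\rm(A)] $\|f\|_I\le\|f\|_J$ for $I\subset J$;
\item[\rm(B)] $\|f(\cdot-c)\|_{I+c}=\|f\|_I$ for $c\in\R$;
\item[\rm(C)] $\|f(c\,\cdot)\|_{I/c}=c^\beta\|f\|_I$ for $c>0$;
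\item[\rm(D)] $\|f\|_{[a_0,a_n]}\ge\big|(\|f\|_{[a_{i-1},a_i]})_{1\le i\le n}\big|_{\ell^p}$ for $a_0<\dots<a_n$;
\item[\rm(E)] for some integer $l$, each $\|\cdot\|_I$ is finite on functions of class $C^l$;
\item[\rm(F)] each $\|\cdot\|_I$ is lower semi-continuous on $E$;
\item[\rm(G$^*$)] with $\|f\|_\R=\sup_I\|f\|_I$, for all $N$ and all $f_1,\dots,f_N$ vanishing outside $[0,1]$,
$$\Big\|\sum_{n=1}^Nf_n(\cdot-3n)\Big\|_\R\le CN^{1/p}\max_n\|f_n\|_{[-1,2]}.$$
\end{itemize}
\end{definition}

The class $\NN(\beta,p)$ of \cite{LS} has, in place of (G$^*$), the following axiom (G): the inequality in (D) can be reversed, up to a fixed constant, for compactly supported $f\in C^l$ vanishing at all the $a_i$. This implies (G$^*$). To see it, mollify the $f_n$ and apply (G) with the points $3n-1/2$, $3n+3/2$ and two remote end points. Then use Lemma \ref{basic}(a) below, whose proof does not involve (G$^*$), and remove the mollifier by (F).

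So $\NN^*$ contains the $L_p$, supremum, H\"older, Lipschitz, Calder\'on--Zygmund and $p$-variation semi-norms, taken in the essential sense if $h\le0$. The Sobolev semi-norm
$$\|f\|_I^p=\int_I\int_I\frac{|f(t)-f(s)|^p}{|t-s|^{1+\eta p}}\,ds\,dt,\qquad0<\eta<1,$$
belongs to $\NN^*(\eta-1/p,p)$. Indeed, in (G$^*$) a pair $(s,t)$ that does not lie in a common window $3n+[-1,2]$ contributes only if $|t-s|\ge1$. Such pairs give at most $C\sum\|f_n\|_{L_p}^p\le C\sum\|f_n\|^p_{[-1,2]}$.

From now on $\|\cdot\|\in\NN^*(\beta,p)$ and $\|f\|=\|f\|_{[0,1]}$. We set $\sigma=\beta+1/p$, assume $H>\sigma$, and put $\gamma=(H-\sigma)^{-1}$.

\begin{lemma}\label{basic}
{\rm(a)} Each $\|\cdot\|_I$ is the supremum of the moduli of countably many continuous linear forms on $E$. If $\rho\in L_1$ is supported by an interval $J$, then $\|f*\rho\|_I\le\|\rho\|_{L_1}\|f\|_{I-J}$.

{\rm(b)} $\|f\|_I\le C_I|f|_{C^l(I)}$. If $f$ is supported by $J$, then $\|f\|_\R\le C_J|f|_{C^l}$.

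{\rm(c)} If $f_1,\dots,f_N$ are supported by $J$, then $\|\sum_nf_n(\cdot-n)\|_\R\le C_JN^{1/p}\max_n\|f_n\|_\R$.
\end{lemma}

\begin{proof}
The unit ball of $\|\cdot\|_I$ is closed, convex and symmetric in a separable Fr\'echet space. The Hahn--Banach theorem gives the first claim of (a). The second follows by applying the linear forms to $f*\rho$ and using (A) and (B). The first bound in (b) follows from (a), (E) and the uniform boundedness principle, and the second then follows from (G$^*$) with $N=1$, after rescaling. For (c) we may assume that $J$ has integer length $m$. We split the sum according to the residue of $n$ modulo $3m$, rescale by $m$ and apply (G$^*$).
\end{proof}

\subsection{Stable noise and fractional kernels}

Let $\{Z_t,\,t\in\R\}$ be a strictly $\alpha$-stable L\'evy process whose paths are \emph{not monotone}. Thus either $Z$ has jumps of both signs, or $\alpha>1$. For a bounded measurable $w$ with compact support, $w\dot Z$ denotes the distributional derivative of $t\mapsto\int_{-\infty}^tw\,dZ$. Let $Z^1,Z^2,\dots$ be independent copies of $Z$. A comparison of characteristic functions shows that for finitely many weights $w_i\ge0$,
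\begin{equation}\label{split}
\sum_iw_i\dot Z^i\elaw\Big(\sum_iw_i^\alpha\Big)^{1/\alpha}\dot Z.
\end{equation}
We fix a kernel
$$k(t)=|t|^h\big(c_+\Un_{\{t>0\}}+c_-\Un_{\{t<0\}}\big),\qquad c_\pm\in\R,$$
which is not a.e.\ equal to a polynomial. By the stochastic Fubini theorem, $k*(w\dot Z)$ is a version of $\int k(\cdot-s)w(s)\,dZ_s$. It lies a.s.\ in $E$; see \cite[Chapters 10--11]{ST} or the proof of Lemma \ref{tight}. We set
$$R=k*(\Un_{[0,1]}\dot Z).$$
When $c_-=0$, this is a multiple of the RLP on $[0,1]$. Self-similarity gives, for $c>0$,
\begin{equation}\label{scale}
\|k*(w(\cdot/c)\dot Z)\|_{cI}\elaw c^{H-\beta}\|k*(w\dot Z)\|_I,\qquad\|k\|_{[-c,c]}=c^{h-\beta}\|k\|_{[-1,1]}.
\end{equation}

Fix an integer $d>h+1$ and a smooth function $\theta$, equal to $1$ on $[-1/2,1/2]$ and supported by $[-1,1]$. For $j\ge0$ put
$$k_j=k\,\theta(2^j\cdot)=2^{-jh}k_0(2^j\cdot),\qquad g_j=k_j-k_{j+1}=2^{-jh}g_0(2^j\cdot),\qquad k_\infty=k-k_0.$$
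The function $g_j$ is smooth and supported by $\{2^{-j-2}\le|t|\le2^{-j}\}$. The function $k_\infty$ is smooth, and $|k_\infty^{(i)}(t)|\le C_i(1+|t|)^{h-i}$.

\subsection{Laplace transforms}

As in \cite{LS}, we reach the constants through a Tauberian theorem. For $T>0$ and $\ee=T^{-1/\gamma}$, set
$$\Phi_T(x)=\exp(-T(x/\ee)^p)\quad\text{if }p<\infty,\qquad\Phi_T(x)=\Un_{\{x\le\ee\}}\quad\text{if }p=\infty.$$
For a process $Y$ let $\Lambda_Y(T)=-T^{-1}\log\esp\,\Phi_T(\|Y\|)$, and let $\underline\Lambda_Y,\overline\Lambda_Y$ be its lower and upper limits as $T\to\infty$. Since $T\Lambda_Y(T)$ is non-decreasing, these limits may be computed along any sequence $(nT)_{n\ge1}$.

De Bruijn's theorem \cite[Theorem 4.12.9]{BGT} states the following, for a random variable $V\ge0$ and $a,\KK\in(0,\infty)$. One has $\log\pb[V\le\ee]\sim-\KK\ee^{-a}$ as $\ee\to0$ if and only if $\log\esp e^{-\lambda V}\sim-(1+a)\KK^{1/(1+a)}(\lambda/a)^{a/(1+a)}$ as $\lambda\to\infty$. For $p<\infty$ we apply it to $V=\|Y\|^p$ with $a=\gamma/p$. Hence, for every $p$,
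\begin{equation}\label{taub}
\underline\Lambda_Y=\overline\Lambda_Y\in(0,\infty)\ \Longrightarrow\ \text{(\ref{limit}) holds, with }\KK\in(0,\infty)\text{ determined by }\overline\Lambda_Y,\gamma,p.
\end{equation}
We have $\Phi_T(n^{H-\beta}x)=\Phi_{nT}(x)$. So if $Y$ is $H$-self-similar, then by (C) and (D)
\begin{equation}\label{blocks}
e^{-nT\Lambda_Y(nT)}=\esp\,\Phi_T(\|Y\|_{[0,n]}),\qquad\Phi_T(\|Y\|_{[0,n]})\le\prod_{i=0}^{n-1}\Phi_T(\|Y\|_{[i,i+1]}).
\end{equation}
Finally, for each $\delta>0$ there is $\delta'\in(0,\delta)$ such that, for all $x\ge0$ and $T>0$,
\begin{equation}\label{pert}
\Phi_T(x)\le e^{\delta T}\Phi_{T'}(x+\delta'\ee),\qquad\text{where }T'=T/(1+\delta).
\end{equation}
This is clear for $p=\infty$. For $p<\infty$ it amounts to $(y+\delta')^p\le(1+\delta)^{1+p/\gamma}(y^p+\delta)$ for all $y\ge0$.

\section{Finiteness of the constant: the exact range}

Our first result determines when $\gamma$ is the small deviation rate.

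\begin{theorem}\label{T1}
Let $\|\cdot\|\in\NN^*(\beta,p)$ and $H>\beta+1/p$. If
\begin{equation}\label{K}
\|k\|_{[-1,1]}<\infty,\tag{K}
\end{equation}
then
$$-\infty<\liminf_{\ee\downarrow0}\ee^\gamma\log\pb[\|R\|\le\ee]\le\limsup_{\ee\downarrow0}\ee^\gamma\log\pb[\|R\|\le\ee]<0.$$
Otherwise $\|R\|=\infty$ a.s. Condition \eqref{K} holds if $H>\beta+1/\alpha$ and fails if $H<\beta+1/\alpha$. It also holds if $H=\beta+1/\alpha$ and $\|\cdot\|\in\NN(\beta,\infty)$.
\end{theorem}

Theorem 4 of \cite{LS}, recalled in the introduction, only requires (A)--(D). We therefore get:

\begin{corollary}\label{C1}
Let $R$ be a symmetric RLP, $\|\cdot\|\in\NN^*(\beta,p)$ and $H>\beta+1/p$. The constant $\KK$ in {\rm(\ref{limit})} is finite if and only if \eqref{K} holds, and this is equivalent to $\pb[\|R\|<\infty]>0$.
\end{corollary}

\begin{remarks}
(a) It is conjectured at the end of Section 4 of \cite{LS} that Theorems 7 and 9 there remain true for $H=\beta+1/p+1/\alpha$. Our lower bound does not use (D), so it proves the conjecture for Theorem 7. For $p<\infty$ that value of $H$ is not even critical.

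(b) For Theorem 9, which concerns semi-norms ``in the wide sense'', the conjecture is false. The $(\eta,\infty,q)$-Besov semi-norm of $t_+^\eta$ on $[-1,1]$ is infinite when $0<\eta<1$ and $q<\infty$. The jump argument of Paragraph \ref{endT1} then gives $\|R\|=\infty$ a.s.\ for $H=\eta+1/\alpha$.
\end{remarks}

In the next two paragraphs we assume \eqref{K}. Then $\|k_0\|_{[-3,3]}<\infty$ by (\ref{scale}) and (E), so $\|k_0\|_\R<\infty$ by (G$^*$).

\subsection{One block of noise}

Let $U$ be a c\`adl\`ag function which is zero on $(-\infty,0]$ and constant on $[1,\infty)$. Its derivative $\mu$ is supported by $[0,1]$. We define the size and the moment vector of $\mu$ by
$$[\mu]=\sup|U|+\|k_0*\mu\|_\R,\qquad m(\mu)=\big(\langle\mu,s^i\rangle\big)_{0\le i<d}\in\R^d,$$
with $[\mu]=\infty$ if $k_0*\mu\notin E$. The size is subadditive, and $|\langle\mu,\varphi\rangle|\le C\sup|U|\,|\varphi|_{C^1[0,1]}$. In particular $|m(\mu)|\le C[\mu]$.

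\begin{lemma}\label{tight}
As $A\to\infty$, $\pb\big[\,[w\dot Z]>A\big]\to0$ uniformly over measurable $w:[0,1]\to[0,1]$.
\end{lemma}

\begin{proof}
Let $Z^{(j)}$ be $Z$ minus the sum of its jumps of modulus larger than $2^{-j/\alpha}$, and let $\mu^j=w\dot Z^{(j)}$. The size $[w\dot Z-\mu^0]$ is at most $1+\|k_0\|_\R$ times the sum of the moduli of the finitely many jumps removed from $[0,1]$. So it suffices to bound $\esp[\mu^0]$.

Each of $Z^{(0)}$ and $Z^{(1)}$ is a martingale with bounded jumps plus a linear drift. By the Burkholder--Davis--Gundy inequality, all moments of $\sup_{t\le1}|\int_0^tw\,dZ^{(i)}|$, $i=0,1$, are bounded uniformly in $w$. To handle $k_0*\mu^0$, write
$$\Delta_j=k_j*\mu^j-k_{j+1}*\mu^{j+1}=g_j*\mu^{j+1}+k_j*(\mu^j-\mu^{j+1}).$$
Cut the noise along the dyadic intervals of length $2^{-j}$. By strict stability,
$$\Delta_j(t)=2^{-jH}\sum_{n=0}^{2^j-1}W_{jn}(2^jt-n),\qquad W_{jn}\elaw g_0*(w_{jn}\dot Z^{(1)})+k_0*\big(w_{jn}(\dot Z^{(0)}-\dot Z^{(1)})\big),$$
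for some weights $w_{jn}:[0,1]\to[0,1]$. The last expression is supported by $[-1,2]$. By Lemma \ref{basic}(b), its semi-norm on $\R$ is at most
$$C\sup_{t\le1}\Big|\int_0^tw_{jn}\,dZ^{(1)}\Big|+\|k_0\|_\R\,\#\{s\in[0,1]:|Z_s-Z_{s-}|>2^{-1/\alpha}\}.$$
All moments of this variable are bounded uniformly. Choose $r\ge1$ with $1/r<H-\sigma$. Then $\esp\max_n\|W_{jn}\|_\R\le C2^{j/r}$, and Lemma \ref{basic}(c) gives the summable bound
$$\esp\|\Delta_j\|_\R\le C\,2^{-j(H-\sigma-1/r)}.$$

This bound applies in particular to the supremum norm if $h>0$, and to the $L_1$-norm if $h\le0$. Hence $\sum_j\Delta_j$ converges a.s.\ in $E$. Its sum is $k_0*\mu^0$, because for every test function $\varphi$,
$$\esp|\langle k_j*\mu^j,\varphi\rangle|\le C\|k_j\|_{L_1}\,\esp\sup_{t\le1}\Big|\int_0^tw\,dZ^{(j)}\Big|\le C2^{-j(h+1)}2^{j(1-1/\alpha)}=C2^{-jH}.$$
By (F), $\esp\|k_0*\mu^0\|_\R\le\sum_j\esp\|\Delta_j\|_\R\le C$.
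\end{proof}

The next lemma allows us to prescribe the moments of a block while keeping its size bounded.

\begin{lemma}\label{minor}
For $b\in(0,1]$ and $r>0$ there exist $A,c>0$ such that
$$\pb\big[m(w\dot Z)\in F,\ [w\dot Z]\le A\big]\ge c\,{\rm Leb}(F)$$
for all measurable $w:[0,1]\to[b,1]$ and all Borel sets $F\subset\{x\in\R^d:|x|\le r\}$.
\end{lemma}

\begin{proof}
Let $w_0=2^{-1/\alpha}b\Un_{[0,1]}$ and $v(s)=(1,s,\dots,s^{d-1})$. The characteristic function of $m(w_0\dot Z)$ has modulus $\exp(-c\int_0^1|\xi\cdot v(s)|^\alpha ds)\le\exp(-c'|\xi|^\alpha)$. So this vector has a bounded continuous density $q$.

We check that its support $\Sigma$ is $\R^d$. The support of an infinitely divisible law is stable under adding points of the support of its L\'evy measure. If $Z$ has jumps of both signs, these points include $xv(s)$ for all $x\in\R$ and $s\in[0,1]$, and we are done. Otherwise $\alpha>1$ and the jumps are, say, positive. Then $\Sigma+\Gamma\subset\Sigma$, where $\Gamma$ is the closed convex cone generated by the $v(s)$. The point $\bar v=\int_0^1v$ is interior to $\Gamma$, since a non-zero polynomial that is non-negative on $[0,1]$ has positive integral. With positive probability no jump in $[0,1]$ exceeds a given $\eta>0$. Conditionally on this event, $m(w_0\dot Z)$ has mean $-c\eta^{1-\alpha}\bar v$ and variance $O(\eta^{2-\alpha})$. Thus $\Sigma$ has points within distance $1$ of $-x\bar v$ for arbitrarily large $x$, and so $\Sigma+\Gamma=\R^d$.

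The open set $\{q>0\}$ is therefore dense, and the continuous function $q*q$ is positive everywhere. Let $q_A\le q$ be the density of the measure $\pb[m(w_0\dot Z)\in\cdot\,,\ [w_0\dot Z]\le A]$. By Lemma \ref{tight}, $q_A\to q$ in $L_1$ as $A\to\infty$. Since $q$ is bounded, $q_A*q_A\to q*q$ uniformly.

By (\ref{split}), $w\dot Z\elaw w_0\dot Z^1+w_0\dot Z^2+w'\dot Z^3$ for some $w':[0,1]\to[0,1]$. Lemma \ref{tight} gives $A_1$, independent of $w$, with $\pb[\,[w'\dot Z^3]\le A_1]\ge1/2$. On this event $|m(w'\dot Z^3)|\le CA_1$. Choose $A_2$ such that $q_{A_2}*q_{A_2}$ is bounded away from zero on the ball of radius $r+CA_1$. Conditioning on $Z^3$ proves the lemma with $A=A_1+2A_2$.
\end{proof}

\subsection{Steering the moments}

We prove the lower bound in a form that allows a weight and a small drift. Both are needed in Section \ref{skew}.

\begin{prop}\label{steer}
Assume \eqref{K}. For each $b\in(0,1]$ there is $C_b<\infty$ with the following property. Let $I,J$ be compact intervals with $0<|J|\le1$. Let $B\ge0$, with $B=0$ unless $\sigma<h+1$. Then there is $\ee_0>0$ such that
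$$\pb\big[\|k*(w\dot Z+\ee u)\|_I\le\ee\big]\ge\exp(-C_b|J|\ee^{-\gamma})$$
for all $\ee<\ee_0$ and all measurable $w:J\to[b,1]$ and $u:J\to[-B,B]$, extended by zero outside $J$.
\end{prop}

\begin{proof}
Rescaling $J$ to $[0,1]$ changes $I$ and $B$, and replaces $\ee^{-\gamma}$ by $|J|^{1+\gamma/p}\ee^{-\gamma}\le|J|\ee^{-\gamma}$. So we may assume $J=[0,1]$. After a dilation of time by an integer $N$, the probability equals
$$\pb\big[\|k*\mu\|_{NI}\le\ee N^{H-\beta}\big],\qquad\mu=w(\cdot/N)\dot Z+\ee N^{1/\alpha-1}u(\cdot/N).$$
We claim that if the drift term in $\mu$ is bounded by $1$ and $N\ge N_0(I)$, then
\begin{equation}\label{micro}
\pb\big[\|k*\mu\|_{NI}\le C_*N^{1/p}\big]\ge e^{-C_*N},
\end{equation}
where $C_*$ depends on $b$ but not on $I,N,w,u$. Granting this, take $N=\lceil(C_*/\ee)^\gamma\rceil$, so that $C_*N^{1/p}\le\ee N^{H-\beta}$. The drift is then $O(BN^{\sigma-h-1})$, hence at most $1$ for small $\ee$, and the proposition follows.

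To prove (\ref{micro}), write $\mu=\sum_{n=0}^{N-1}\mu_n(\cdot-n)$ with independent blocks $\mu_n$ supported by $[0,1]$. Let $Q$ be the $d\times d$ matrix that maps the moment vector of a compactly supported distribution $\tau$ to that of $\tau(\cdot+1)$. Set
$$S_{-1}=0,\qquad S_n=QS_{n-1}+m(\mu_n).$$
By Lemma \ref{basic}(a), the drift contributes at most a constant to $[\mu_n]$ and to $|m(\mu_n)|$. So Lemma \ref{minor} provides $A$ and $c$ such that, on $\{|S_{n-1}|\le1\}$ and for $0<x\le1$,
$$\pb\big[\,|S_n|\le x,\ [\mu_n]\le A\ \big|\ \mu_0,\dots,\mu_{n-1}\big]\ge cx^d.$$
Consequently the event
$$\Omega_N=\big\{[\mu_n]\le A\text{ and }|S_n|\le1\text{ for all }n<N,\quad|S_{N-1}|\le e^{-N}\big\}$$
has probability at least $c^Ne^{-dN}$.

We now bound $\|k*\mu\|_{NI}$ on $\Omega_N$. Fix a linear map $x\mapsto\pi_x$ from $\R^d$ into the smooth functions supported by $[0,1]$, with $m(\pi_x)=x$. Put $\tau_n=\mu_n+\pi_{S_{n-1}}(\cdot+1)-\pi_{S_n}$. The added terms telescope:
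\begin{equation}\label{molec}
\mu=\sum_{n=0}^{N-1}\tau_n(\cdot-n)+\pi_{S_{N-1}}(\cdot-N+1).
\end{equation}
Each $\tau_n$ is supported by $[-1,1]$ and annihilates the polynomials of degree less than $d$. Moreover $\|k_0*\tau_n\|_\R\le C$ and $|\langle\tau_n,\varphi\rangle|\le C|\varphi|_{C^1[-1,1]}$. By Taylor's formula, $k_\infty*\tau_n$ and its first $l$ derivatives are bounded by $C(1+|t|)^{h-d}$. A smooth partition of unity and Lemma \ref{basic}(b) now give a locally finite decomposition
$$k*\tau_n=\sum_{i\in\mathbb Z}F_{n,i}(\cdot-i),\qquad{\rm supp}\,F_{n,i}\subset[-2,2],\qquad\|F_{n,i}\|_\R\le C(1+|i|)^{h-d}.$$
Apply Lemma \ref{basic}(c) to the sum over $n$, for each fixed $i$. Since $h-d<-1$, the first term of (\ref{molec}) contributes at most $CN^{1/p}$ to $\|k*\mu\|_{NI}$. By Lemma \ref{basic}(a) and (\ref{scale}), the second contributes at most $C_Ie^{-N}N^{h-\beta}$, which is less than $1$ for $N\ge N_0(I)$. This proves (\ref{micro}).
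\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{endT1}

The lower bound is Proposition \ref{steer} with $I=J=[0,1]$, $w=1$ and $u=0$.

\medskip\noindent
\emph{The upper bound.} By Lemma \ref{basic}(a), some non-zero compactly supported distribution is dominated by $\|\cdot\|$. Compose it with convolution by a test function supported by $[0,1]$, of unit $L_1$-norm and with vanishing moments of order less than $d$. We obtain a non-zero test function $\varphi$, with the same vanishing moments, such that $|\langle f,\varphi\rangle|\le\|f\|_{[-1,1]}$ for $f\in E$. The continuous function $\kappa(s)=\langle k(\cdot-s),\varphi\rangle$ is $O(|s|^{h-d})$ at infinity. It is not identically zero. Indeed $\hat\varphi$ is entire and non-zero, while $\hat k$ is a multiple of $|\xi|^{-h-1}$ on each open half-line. These multiples are not both zero, because $k$ is not a polynomial.

Choose a compact interval $W$ of positive length on which $|\kappa|\ge2c_0>0$. Then choose $D\ge2$ such that $W\subset[-D/4,D/4]$ and $\sum_{j\ne0}\sup_W|\kappa(\cdot+jD)|\le c_0$. Let $T=(N+1)D$, $Y=k*(\Un_{[0,T]}\dot Z)$ and
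$$\xi_n=\langle Y(\cdot+nD),\varphi\rangle=\int_0^T\kappa(s-nD)\,dZ_s,\qquad1\le n\le N.$$
By (D) and H\"older's inequality, $\sum_n|\xi_n|\le N^{1-1/p}\|Y\|_{[0,T]}$.

Call $n$ \emph{active} if $Z$ has a jump of modulus larger than $1$ in $nD+W$, and let $s_n$ and $x_n$ be the time and size of the first such jump. The number $m$ of active indices is binomial, so $\pb[m<c_1N]\le e^{-cN}$ for some $c_1>0$. Condition on everything except the sizes $x_n$. These are then independent, with densities bounded by $\alpha$. The vector of active $\xi_n$ is an affine function of them, with matrix $(\kappa(s_{n'}-nD))_{n,n'}$. By Gershgorin's theorem all eigenvalues of this matrix have modulus at least $c_0$. So the vector has a conditional density bounded by $(\alpha/c_0)^m$.

If $m\ge c_1N$, the $\ell^1$-ball of radius $xN$ in $\R^m$ has volume at most $(2ex/c_1)^m$. For $x$ small enough we deduce that $\pb[\|Y\|_{[0,T]}\le xN^{1/p}]\le2e^{-cN}$. Since $\|Y\|_{[0,T]}\elaw T^{H-\beta}\|R\|$, this is the required bound.

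\medskip\noindent
\emph{Necessity of \eqref{K}.} Let $s\in(0,1)$ and $x$ be the time and size of the jump of largest modulus of $Z$ in $[0,1]$, and write $R=f+xk(\cdot-s)$. Given $s$ and all the other jumps, $f$ is determined and the law of $x$ has no atoms. If \eqref{K} fails, then $\|k(\cdot-s)\|=\infty$ by (\ref{scale}), so at most one value of $x$ makes $\|R\|$ finite. Hence $\|R\|=\infty$ a.s.

\medskip\noindent
\emph{The range of \eqref{K}.} We have $k_0=\sum_jg_j$ in $E$ and $\|g_j\|_\R=2^{-j(h-\beta)}\|g_0\|_\R$. By (F), condition \eqref{K} holds when $h>\beta$. Suppose that $h=\beta$ and that (G) holds with $p=\infty$. The $g_j$ with $j$ of a given parity have non-overlapping supports, so (G) bounds their partial sums uniformly, and (F) gives \eqref{K} again. Finally $\|k\|_{[-1,1]}>0$, by (\ref{scale}) and because $\kappa\not\equiv0$. As $\|k\|_{[-c,c]}$ is non-decreasing in $c$, (\ref{scale}) shows that \eqref{K} forces $h\ge\beta$. \qed

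\section{Existence of the constant for skewed RLP}\label{skew}

We now remove the symmetry assumption from the existence theorem.

\begin{theorem}\label{T2}
Let $R$ be the RLP driven by a strictly $\alpha$-stable process with non-monotone paths. Let $\|\cdot\|$ be one of the following:
\begin{itemize}
\item[\rm(i)] the $L_p$-norm, $1\le p\le\infty$;
\item[\rm(ii)] the $\eta$-H\"older semi-norm with $0\le\eta<1$, the $p$-variation with $1<p<\infty$, or the $(\eta,p)$-Sobolev semi-norm with $1/p<\eta<1$.
\end{itemize}
If $H>\beta+1/p$ and \eqref{K} holds, then there is $\KK\in(0,\infty)$ such that
$$\lim_{\ee\downarrow0}\ee^\gamma\log\pb[\|R\|\le\ee]=-\KK.$$
\end{theorem}

These hypotheses are in force throughout the section. Put $\nu=h+1>0$. On distributions with support bounded on the left, let $\II^\nu$ be convolution with $t_+^{\nu-1}/\Gamma(\nu)$, and let $\DD^\nu$ be its inverse. We normalize $k$ so that $k*\mu=\II^\nu\mu$. In this section $R=\II^\nu(\Un_{[0,\infty)}\dot Z)$ on the whole line, which changes nothing on $[0,1]$.

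In case (i) we have $\sigma=0$. In case (ii) we have $0\le\beta\le h$ and $\sigma<1$, and the oscillation satisfies
\begin{equation}\label{osc}
{\rm osc}_If\le C|I|^\beta\|f\|_I
\end{equation}
(for the Sobolev semi-norm, by Morrey's inequality). In both cases $\sigma<\nu$, so Proposition \ref{steer} allows a drift.

\subsection{Cutting off a path}

A \emph{cut-off} is a smooth non-decreasing function $\chi:\R\to[0,1]$ which vanishes on a neighbourhood of $(-\infty,0]$ and equals $1$ on $[1,\infty)$. We set
$$g_\chi=\chi g\quad\text{in case (i)},\qquad g_\chi(t)=\chi(t)g(t)-\int_0^t\chi'(s)g(s)\,ds\quad\text{in case (ii)}.$$

\begin{lemma}\label{cut}
For $\delta,\lambda\in(0,1)$ there is a cut-off $\chi$, equal to $1$ on $[\lambda,\infty)$, such that $\|g_\chi\|\le(1+\delta)\|g\|$ for all $g$.
\end{lemma}

\begin{proof}
Since $\int_0^\lambda ds/s=\infty$, we can choose $\chi$ with $s\chi'(s)\le\delta$. Case (i) is obvious. In case (ii), $g_\chi$ is the average of the functions $g(\cdot\vee a)-g(a)$ under the probability measure $\chi'(a)\,da$. The map $g\mapsto g(\cdot\vee a)$ increases neither the H\"older semi-norm nor the $p$-variation. For the Sobolev semi-norm, put $G(s,t)=|g(t)-g(s)|^p(t-s)^{-1-\eta p}$. Then
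$$\|g(\cdot\vee a)\|^p\le2\iint_{a<s<t<1}G(s,t)\,ds\,dt+2a\int_a^1G(a,t)\,dt.$$
By convexity, $\|g_\chi\|^p\le2\iint_{0<s<t<1}(\chi(s)+s\chi'(s))G(s,t)\,ds\,dt\le(1+\delta)\|g\|^p$.
\end{proof}

A classical computation of fractional calculus shows that cutting off the noise and cutting off the path differ by a smoothing operator.

\begin{lemma}\label{comm}
For each cut-off $\chi$ and each $\nu>0$ there is $V_\nu\in C^\infty(\R^2)$ such that
\begin{equation}\label{volt}
\II^\nu(\chi\DD^\nu g)(t)=\chi(t)g(t)+\int_{-\infty}^tV_\nu(t,s)g(s)\,ds
\end{equation}
for all $g\in L^1_{\rm loc}$ with support bounded on the left. For $t\in[0,1]$ and $s\le t$,
$$|V_\nu(t,s)|+|\partial_tV_\nu(t,s)|\le C(1+|s|)^{-\nu-1},\qquad\int_{-\infty}^tV_\nu(t,s)\,ds=-\chi(t).$$
\end{lemma}

\begin{proof}
By continuity in the sense of distributions, it suffices to prove (\ref{volt}) for smooth $g$. For $0<\nu<1$ we have $\DD^\nu g=\II^{1-\nu}g'$. By Fubini's theorem the left side of (\ref{volt}) equals $\int_{-\infty}^tF(t,s)g'(s)\,ds$, where
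$$F(t,s)=\frac1{\Gamma(\nu)\Gamma(1-\nu)}\int_0^1(1-y)^{\nu-1}y^{-\nu}\chi(s+(t-s)y)\,dy.$$
This function is smooth and $F(t,t)=\chi(t)$, so we may take $V_\nu=-\partial_sF$. Identity (\ref{volt}) also holds for $\nu=0$, with $V_0=0$. If it holds for $\nu$, we apply it to $g'$ and integrate. This gives it for $\nu+1$, with
$$V_{\nu+1}(t,s)=-\chi'(s)+V_\nu(s,s)-\int_s^t\partial_sV_\nu(x,s)\,dx.$$

Now test (\ref{volt}) on functions supported by $(-\infty,-1]$. For $s\le-1$ and $t\in[0,1]$ we find
$$V_\nu(t,s)=\frac1{\Gamma(\nu)\Gamma(-\nu)}\int_0^ty^{\nu-1}\chi(t-y)(t-y-s)^{-\nu-1}\,dy,$$
which is zero if $\nu$ is an integer. The decay estimate follows. For the last identity, take $g=\Un_{[-A,\infty)}$ in (\ref{volt}) and let $A\to\infty$. The function $\chi\DD^\nu g=\chi\cdot(\cdot+A)^{-\nu}/\Gamma(1-\nu)$ tends to zero uniformly.
\end{proof}

\subsection{A substitute for Anderson's inequality}

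Let $f\in E$ have support bounded on the left, and be c\`adl\`ag in case (ii). Put $f_*=0$ in case (i) and $f_*=f(0)$ in case (ii). We call $f$ a \emph{past of size $r$} if $\DD^\nu f=0$ on $(0,\infty)$ and
$$\int_{-y}^0|f(s)-f_*|\,ds\le r\,y^{1+\sigma}\qquad\text{for all }y\ge1.$$

\begin{prop}\label{anderson}
Let $\delta\in(0,1)$ and $L\ge1$. There is $\ee_0>0$ such that, for all $\ee<\ee_0$, all $x\in[0,L]$ and every past $f$ of size $L\ee$,
$$\pb[\|R+f\|\le x\ee]\le\exp(\delta\ee^{-\gamma})\,\pb[\|R\|\le(x+\delta)\ee].$$
\end{prop}

\begin{proof}
Let $C_1$ and $C_b$ be the constants of Proposition \ref{steer}. Choose first $b\in(0,2^{-1/\alpha})$ and then $\lambda\in(0,1)$ so small that
\begin{equation}\label{cost}
(2C_1b^\gamma+C_b\lambda)(5/\delta)^\gamma\le\delta.
\end{equation}
Let $\chi$ be the cut-off given by Lemma \ref{cut} for $\delta/(5L)$ and $\lambda$. Put $a=(1-2b^\alpha)^{1/\alpha}$ and $w=(a^\alpha(1-\chi^\alpha)+b^\alpha)^{1/\alpha}\Un_{[0,\lambda]}$, so that $b\le w\le1$ on $[0,\lambda]$. By (\ref{split}), as processes on $[0,1]$,
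\begin{equation}\label{four}
R\elaw a\,\II^\nu(\chi\dot Z^1)+b\,\II^\nu(\Un_{[0,1]}\dot Z^2)+b\,\II^\nu(\Un_{[\lambda,1]}\dot Z^3)+\II^\nu(w\dot Z^4).
\end{equation}

Let $g=f+\II^\nu(\Un_{[0,\infty)}\dot Z^1)$, which has the law of $R+f$. Fix a path of $Z^1$ for which $\|g\|\le x\ee$. The constants below may depend on $L$ and $\chi$, but not on $\ee$, $x$, $f$ or this path. We have $\chi\dot Z^1=\chi\DD^\nu g$. The difference $e=\II^\nu(\chi\dot Z^1)-g_\chi$ vanishes near $(-\infty,0]$, and by Lemma \ref{comm}
$$e(t)=\int_{-\infty}^tV(t,s)(g(s)-f_*)\,ds,\qquad0\le t\le1.$$
Here $V=V_\nu$ in case (i). In case (ii), $V(t,s)=V_\nu(t,s)+\chi'(s)$, which has zero integral over $s\le t$. Therefore
$$e'(t)=V(t,t)(g(t)-f_*)+\int_{-\infty}^t\partial_tV(t,s)(g(s)-f_*)\,ds.$$
On $(-\infty,0]$ we have $g=f$. Summing over dyadic intervals and using $\sigma<\nu$, we see that the integral over $s\le0$ is bounded by $C\ee$. On $[0,1]$ we use $\|g\|\le L\ee$, together with (\ref{osc}) in case (ii). This gives $\|e'\|_{L_p[0,1]}\le C\ee$ in case (i), and $\|e'\|_{L_\infty[0,1]}\le C\ee$ in case (ii).

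Continue $e$ beyond $1$ by $e(t)=e(2-t)$, so that it is supported by $[0,2]$. Let $\rho$ be a smooth probability density supported by $[0,1]$, and let $\rho_j=2^j\rho(2^j\cdot)$. Then
\begin{equation}\label{smooth}
\|e-e*\rho_j\|\le C2^{-j(1-\sigma)}\ee.
\end{equation}
This is immediate in case (i). In case (ii), the function $(e*\rho_{j+1}-e*\rho_j)(2^{-j}\cdot)$ is supported by $[0,3\cdot2^j]$ and has $C^l$-norm at most $C2^{-j}\ee$. A partition of unity, Lemma \ref{basic} and (C) give $\|e*\rho_{j+1}-e*\rho_j\|\le C2^{-j(1-\sigma)}\ee$. Summing and using (F) proves (\ref{smooth}).

Fix $j$, independent of $\ee$, such that the right side of (\ref{smooth}) is at most $\delta\ee/5$. For an integer $n>\nu$, the function $\DD^\nu(e*\rho_j)=\II^{n-\nu}(e*\rho_j^{(n)})$ vanishes on $(-\infty,0]$ and is bounded on $[0,1]$ by $B\ee$, for a constant $B$. So $e*\rho_j=\ee\,\II^\nu u$ on $[0,1]$, where $u:[0,1]\to[-B,B]$ is determined by $Z^1$. The right side of (\ref{four}) becomes
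$$ag_\chi+a(e-e*\rho_j)+\II^\nu(b\Un_{[0,1]}\dot Z^2+a\ee u)+b\,\II^\nu(\Un_{[\lambda,1]}\dot Z^3)+\II^\nu(w\dot Z^4).$$
The first two terms together have semi-norm at most $(x+2\delta/5)\ee$. Given $Z^1$, the last three are independent. Apply Proposition \ref{steer} to the third and fourth terms, divided by $b$, with radius $\delta\ee/(5b)$. Apply it to the fifth with radius $\delta\ee/5$. By (\ref{cost}), for small $\ee$ the conditional probability that each of the three has semi-norm at most $\delta\ee/5$ is at least $\exp(-\delta\ee^{-\gamma})$. Integrating over the event $\{\|g\|\le x\ee\}$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Write $\Lambda=\Lambda_R$. By Theorem \ref{T1}, $0<\underline\Lambda\le\overline\Lambda<\infty$. By (\ref{taub}) it suffices to show that $\underline\Lambda\ge\overline\Lambda$. Recall that $\ee=T^{-1/\gamma}$.

Fix $\delta\in(0,1)$, and let $\delta'$ and $T'$ be as in (\ref{pert}). Choose $A_0\ge2$ such that $\Phi_T(A_0\ee)\le e^{-(\overline\Lambda+1)T}$ for all $T$, and put $A=A_0/\delta$. Let $\mathcal F_i$ be the $\sigma$-field generated by $\{Z_s,\,0\le s\le i\}$. Call an integer $i\ge0$ \emph{good} if
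$$\|R\|_{[i-y,i]}\le A\ee y^{1/p}\qquad\text{for }y=1,\dots,i.$$
This event belongs to $\mathcal F_i$.

The process $R(i+\cdot)$ is the sum of $f_i=\II^\nu(\Un_{[0,i]}\dot Z)(i+\cdot)$ and of a copy of $R$ independent of $\mathcal F_i$. On $(-\infty,0]$ we have $f_i=R(i+\cdot)$, and $R$ vanishes on $(-\infty,0]$. So if $i$ is good, $f_i$ is a past of size $L\ee$, with $L=CA\ge A_0$. This follows from H\"older's inequality in case (i) and from (\ref{osc}) in case (ii).

Apply Proposition \ref{anderson} with $\delta'$ in place of $\delta$, integrate over the radii in $[0,L\ee]$ against the measure $-d\Phi_T$, and use (\ref{pert}). For $T$ large enough, uniformly in $i$, we get on the event that $i$ is good
\begin{align*}
\esp\big[\Phi_T(\|R\|_{[i,i+1]})\,\big|\,\mathcal F_i\big]
&\le\Phi_T(L\ee)+e^{\delta T}\,\esp\,\Phi_T\big((\|R\|-\delta'\ee)_+\big)\\
&\le e^{-(\overline\Lambda+1)T}+e^{2\delta T-T'\Lambda(T')}\ \le\ e^{3\delta T-T'\Lambda(T')}.
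\end{align*}
Let $\vartheta$ be the minimum of $1$ and the last quantity. Successive conditioning gives
\begin{equation}\label{superm}
\esp\prod_{i<n,\ i\text{ good}}\vartheta^{-1}\Phi_T(\|R\|_{[i,i+1]})\le1.
\end{equation}

We claim that on the event $\{\|R\|_{[0,n]}\le A_0\ee n^{1/p}\}$ at most $\delta n$ indices $i<n$ are bad. If $p=\infty$, none is. If $p<\infty$, take the largest bad index $i$ and an interval $[i-y,i]$ violating the definition. Then take the largest bad index not exceeding $i-y$, and continue in this way. The intervals obtained do not overlap, and their total length $\ell$ is at least the number of bad indices. By (D), $A^p\ell\le A_0^pn$, which proves the claim.

Outside that event, $\Phi_T(\|R\|_{[0,n]})\le e^{-(\overline\Lambda+1)nT}$. Hence (\ref{blocks}) and (\ref{superm}) yield
$$e^{-nT\Lambda(nT)}\le e^{-(\overline\Lambda+1)nT}+\vartheta^{(1-\delta)n}.$$
Letting $n\to\infty$, we obtain for all large $T$
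$$\underline\Lambda\ge\min\Big\{\overline\Lambda+1,\ (1-\delta)\Big(\frac{\Lambda(T')}{1+\delta}-3\delta\Big)\Big\}.$$
Take the upper limit as $T\to\infty$, and then let $\delta\to0$. This gives $\underline\Lambda\ge\overline\Lambda$. \qed

\section{Existence of the constant for two-sided motions}

In this section $Z$ is symmetric, $0<H<1$, $H\ne1/\alpha$, and $(c_+,c_-)\ne(0,0)$ is arbitrary. The linear fractional stable motion (LFSM) with kernel $k$ is
$$X_t=\int_\R\big(k(t-s)-k(-s)\big)\,dZ_s.$$
It is $H$-self-similar and has stationary increments. The case $c_-=0$ is the one treated in \cite{LS}, and $c_+=c_-$ gives the well-balanced motion. We return to the notation $R=k*(\Un_{[0,1]}\dot Z)$.

\begin{theorem}\label{T3}
Let $\|\cdot\|\in\NN^*(\beta,p)$ and $H>\beta+1/p$. If \eqref{K} holds, then there is $\KK\in(0,\infty)$ such that
$$\lim_{\ee\downarrow0}\ee^\gamma\log\pb[\|X\|\le\ee]=\lim_{\ee\downarrow0}\ee^\gamma\log\pb[\|R\|\le\ee]=-\KK.$$
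Otherwise $\|X\|=\infty$ a.s.
\end{theorem}

We discard the noise lying outside each time block. For Gaussian processes, the removal of such a remainder goes back to Li and Linde \cite{LL1}, and the use of a correlation inequality for this purpose to Li \cite{Li}.

\subsection{Decorrelation and the outer noise}

The first lemma is the stable \v Sid\'ak inequality of \cite{Sa}, with \v Sid\'ak's Gaussian inequality replaced by Royen's theorem \cite{Ro}. That theorem says that any two closed convex symmetric subsets of $\R^m$ are non-negatively correlated under any centred Gaussian measure.

\begin{lemma}\label{gci}
Consider a jointly symmetric $\alpha$-stable family. Let each of $N_1,\dots,N_n$ be the supremum of the moduli of countably many of its members. Then, for all $x_1,\dots,x_n>0$,
$$\pb[N_1\le x_1,\dots,N_n\le x_n]\ge\prod_i\pb[N_i\le x_i].$$
\end{lemma}

\begin{proof}
By induction and monotone convergence, we may assume that $n=2$ and that the family is a vector in $\R^m$. Discretizing its spectral measure exhibits it as a weak limit of finite sums $\sum_jv_j\sqrt{A_j}\,G_j$. Here $v_j\in\R^m$, the $A_j$ are positive $(\alpha/2)$-stable, the $G_j$ are standard Gaussian, and all are independent. For such a sum, apply Royen's theorem conditionally on $(A_j)$. By Anderson's inequality, both conditional probabilities are non-increasing in each $A_j$. By Harris's inequality they are therefore non-negatively correlated. The resulting inequality passes to the weak limit at continuity points $x_1,x_2$, and extends to all points by right-continuity.
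\end{proof}

By Lemma \ref{basic}(a), this applies to all the semi-norms appearing below.

\begin{lemma}\label{outer}
Assume \eqref{K} and let $M=X-R$. Then $\ee^\gamma\log\pb[\|M\|\le\ee]\to0$ as $\ee\downarrow0$.
\end{lemma}

\begin{proof}
For $\lambda\in(0,1)$, write $M=k*(\Un_{[-\lambda,0]}\dot Z)+k*(\Un_{[1,1+\lambda]}\dot Z)+Y$, where
$$Y_t=-\int_{-\lambda}^{1+\lambda}k(-s)\,dZ_s+\int_{\R\setminus[-\lambda,1+\lambda]}\big(k(t-s)-k(-s)\big)\,dZ_s.$$
An integration by parts shows that $Y$ is a.s.\ of class $C^\infty$ on $[0,1]$. Indeed, the $s$-derivative of the last integrand is $O(|s|^{h-2})$, as are all its $t$-derivatives. Also $Z_s=O(|s|^{1/\alpha+\eta})$ a.s.\ at infinity for every $\eta>0$, and $h-2+1/\alpha<-1$.

Smooth processes have negligible small deviations (compare \cite{A09}), and here is a direct argument. For any $r\ge1$, some ball of $C^{l+r}[0,1]$ contains $Y$ with probability at least $1/2$. By \cite{KT}, this ball is covered by $\exp(C\ee^{-1/r})$ balls of radius $\ee$ in $C^l[0,1]$. One of these contains $Y$ with probability at least $\frac12\exp(-C\ee^{-1/r})$. For an independent copy $Y'$ we have $Y-Y'\elaw2^{1/\alpha}Y$, so
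$$\pb\big[\,|Y|_{C^l[0,1]}\le2\ee\big]\ge\tfrac14\exp(-2C\ee^{-1/r}).$$
Take $r>1/\gamma$. Lemma \ref{basic}(b), Proposition \ref{steer} and Lemma \ref{gci} give
$$\liminf_{\ee\downarrow0}\ee^\gamma\log\pb[\|M\|\le\ee]\ge-2\cdot3^\gamma C_1\lambda.$$
Now let $\lambda\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

If \eqref{K} fails, the jump argument of Paragraph \ref{endT1} applies to $X$, since constants have finite semi-norm. So assume \eqref{K}. Fix $\delta>0$, and let $\delta'$ and $T'$ be as in (\ref{pert}).

Put $R^i=k*(\Un_{[i,i+1]}\dot Z)$. The variables $\|R^i\|_{[i,i+1]}$ are independent copies of $\|R\|$. By stationarity of the noise,
$$D_i:=\|X-R^i\|_{[i,i+1]}\le C|X_i|+\|M^i\|,$$
where $M^i=X(i+\cdot)-X_i-R^i(i+\cdot)$ has the law of $M$.

Each $X_i$ with $i<n$ is a sum of dyadic increments $X_{(m+1)2^j}-X_{m2^j}$, with at most one for each level $j\ge0$. At most $n2^{-j}$ increments of level $j$ occur in all. For $x\le1$, each of them has modulus at most $x2^{-j-1}$ with probability at least $cx2^{-j(1+H)}$. Lemma \ref{gci} gives $\pb[\max_{i<n}|X_i|\le x]\ge(cx)^{2n}$. Combining this with Lemmas \ref{gci} and \ref{outer}, we get for all large $T$ and \emph{all} $n\ge1$
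$$\pb\Big[\max_{i<n}D_i\le\delta'\ee\Big]\ge e^{-\delta nT}.$$

Now integrate the inequality of Lemma \ref{gci} against $-d\Phi_T$, and use (\ref{blocks}) and (\ref{pert}):
\begin{align*}
e^{-\delta nT}\,\esp\,\Phi_T(\|X\|_{[0,n]})
&\le\esp\Big[\prod_{i<n}\Phi_T(\|X\|_{[i,i+1]})\,;\ \max_{i<n}D_i\le\delta'\ee\Big]\\
&\le\big(e^{\delta T}\,\esp\,\Phi_{T'}(\|R\|)\big)^n.
\end{align*}
For $n=1$ the same argument works with $X$ and $R$ exchanged. So, for all large $T$,
$$\Lambda_X(nT)\ge\frac{\Lambda_R(T')}{1+\delta}-2\delta\quad(n\ge1),\qquad\Lambda_R(T)\ge\frac{\Lambda_X(T')}{1+\delta}-2\delta.$$
In the first inequality let $n\to\infty$, then $T\to\infty$, then $\delta\to0$. This gives $\underline\Lambda_X\ge\overline\Lambda_R$. The second gives $\overline\Lambda_R\ge\overline\Lambda_X$ and $\underline\Lambda_R\ge\underline\Lambda_X$. Hence the four limits coincide. Their common value lies in $(0,\infty)$ by Theorem \ref{T1}, and (\ref{taub}) concludes the proof. \qed

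\section{Examples: old and new ranges}

The table concerns the symmetric RLP. It compares the values of $H>0$ for which \cite{LS} gives a finite constant with those given by Corollary \ref{C1}. Under the standing assumption $H>\beta+1/p$, the last column is exact. Its end points are found by evaluating $\|t_+^h\|_{[-1,1]}$ at $h=\beta$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\|\cdot\|$&$\gamma$&Range in \cite{LS}&Exact range\\
\hline\hline
Supremum&$1/H$&$H>1/\alpha$&$H\ge1/\alpha$\\
\hline
$L_p$, $p<\infty$&$1/H$&$H>1/\alpha$&$H>1/\alpha-1/p$\\
\hline
$\eta$-H\"older&$1/(H-\eta)$&$H>\eta+1/\alpha$&$H\ge\eta+1/\alpha$\\
\hline
$p$-variation&$p/(Hp-1)$&$H>1/p+1/\alpha$&$H>1/p$ and $H\ge1/\alpha$\\
\hline
$(\eta,p)$-Sobolev&$1/(H-\eta)$&$\eta+1/\alpha<H<2$&$H>\eta+(1/\alpha-1/p)_+$\\
\hline
\end{tabular}
\end{center}

For the symmetric RLP the first two lines were already known: see \cite{Ta,Mo} for $H=1/\alpha$ and \cite{ALL} for $H<1/\alpha$. The case $H=1/\alpha$ of the fourth line is in \cite{Si}. We have not found the remaining extensions in the literature. The fourth line also shows that the condition $H\ge1/p+1/\alpha$, given in Paragraph 6.4 of \cite{LS}, is not necessary for finite $p$-variation.

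By Theorem \ref{T2}, the last column also gives a finite constant for every non-monotone strictly stable noise, provided $p>1$ in the fourth line and $\eta>1/p$ in the fifth. For instance, the $m$-times integrated spectrally positive stable process with $1<\alpha<2$ has a small deviation constant in every $L_p$, $1\le p\le\infty$, with rate $\alpha/(1+m\alpha)$. By Theorem \ref{T3}, the same column applies to every symmetric LFSM with $H<1$ and $H\ne1/\alpha$.

\section{Concluding remarks}

\noindent
(a) Monotone noise has to be excluded. For a stable subordinator the supremum norm is $Z_1$, whose small deviation rate is $\alpha/(1-\alpha)$ rather than $\alpha$.

\medskip\noindent
(b) For skewed noise and a general semi-norm in $\NN^*(\beta,p)$ we obtain the rate, but not the existence of the constant. The proof of Theorem \ref{T2} uses Lemma \ref{cut} and the control of a path by its semi-norm, and we do not derive these from the axioms.

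\medskip\noindent
(c) We do not treat the skewed LFSM. Its outer noise can produce shifts much larger than those allowed in Proposition \ref{anderson}, and we do not know whether it has the same constant as $R$. The existence of constants under general Besov semi-norms, also raised in \cite{LS}, is not addressed here.

\begin{thebibliography}{99}\small

\bibitem{A08} F. Aurzada. Small deviations for stable processes via compactness properties of the parameter set. \emph{Statist. Probab. Lett.} 78 (2008), 577--581.

\bibitem{A09} F. Aurzada. Path regularity of Gaussian processes via small deviations. arXiv:0905.3358.

\bibitem{ALL} F. Aurzada, M. Lifshits and W. Linde. Small deviations of stable processes and entropy of the associated random operators. \emph{Bernoulli} 15 (2009), 1305--1334.

\bibitem{AS} F. Aurzada and T. Simon. Small ball probabilities for stable convolutions. \emph{ESAIM Probab. Stat.} 11 (2007), 327--343.

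\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov. $\ee$-entropy and $\ee$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk} 14 (1959), no. 2, 3--86.

\bibitem{Li} W. V. Li. A Gaussian correlation inequality and its applications to small ball probabilities. \emph{Electron. Comm. Probab.} 4 (1999), 111--118.

\bibitem{LL1} W. V. Li and W. Linde. Existence of small ball constants for fractional Brownian motions. \emph{C. R. Acad. Sci. Paris} 326 (1998), 1329--1334.

\bibitem{LL2} W. V. Li and W. Linde. Small deviations of stable processes via metric entropy. \emph{J. Theoret. Probab.} 17 (2004), 261--284.

\bibitem{LS} M. Lifshits and T. Simon. Small deviations for fractional stable processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 725--752. arXiv:math/0305092.

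\bibitem{Mo} A. A. Mogulskii. Small deviations in a space of trajectories. \emph{Theory Probab. Appl.} 19 (1974), 726--736.

\bibitem{Ro} T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{Sa} G. Samorodnitsky. Lower tails of self-similar stable processes. \emph{Bernoulli} 4 (1998), 127--142.

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.

\bibitem{Si} T. Simon. Small ball estimates in $p$-variation for stable processes. \emph{J. Theoret. Probab.} 17 (2004), 979--1002.

\bibitem{Ta} S. J. Taylor. Sample path properties of a transient stable process. \emph{J. Math. Mech.} 16 (1967), 1229--1246.

\end{thebibliography}

\end{document}
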